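\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[center]{titlesec}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1: #2.}\par\noindent}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\textbf{Sharp Hardy--Littlewood--Sobolev Inequalities on the Octonionic Heisenberg Group for All Exponents}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

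\begin{abstract}
Christ, Liu and Zhang found the sharp Hardy--Littlewood--Sobolev inequality on the octonionic Heisenberg group for $12\le\lambda<22$. We prove it, with all extremizers, in the whole range $0<\lambda<22$. We also prove the sharp reversed inequality for every $\lambda<0$ and the sharp logarithmic inequality at $\lambda=0$. For every $\lambda\neq0$ there are no local extremizers besides the global ones. From this we derive, for $0<\lambda\le12$, a remainder term with an explicit constant of optimal order in $\lambda$.
\end{abstract}

\section{Introduction}
Let $G$ be a group of Heisenberg type of homogeneous dimension $Q$. For $0<\lambda<Q$ and $p=\frac{2Q}{2Q-\lambda}$, the Hardy--Littlewood--Sobolev (HLS) inequality reads
\[\Big|\iint_{G\times G}\frac{\overline{f(u)}g(v)}{|u^{-1}v|^\lambda}\,du\,dv\Big|\le C\|f\|_p\|g\|_p .\]
Its sharp form is due to Lieb \cite{Lieb} on Euclidean space and to Frank and Lieb \cite{FL} on the Heisenberg group. Christ, Liu and Zhang obtained it on the quaternionic Heisenberg groups for $\lambda\ge4$ \cite{CLZ1}, and on the octonionic Heisenberg group, where $Q=22$, for $\lambda\ge12$ \cite{CLZ2}. For $\lambda<12$ they assert only that the expected functions are local extremizers. Liu and Zhang \cite{LZ} record that this range and the logarithmic endpoint are open. The later papers \cite{Y,WY,ZY,Lin} concern the exponents $Q-2\le\lambda<Q$. The sharp reversed inequality ($\lambda<0$) is known on Euclidean space \cite{DZ}, and the reversed inequality on the Heisenberg group is studied in \cite{HZ}.

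In this paper we settle the octonionic problem for every real $\lambda<22$. For $\lambda\ne0$ the extremizer is, up to symmetries,
\[\big((1+|z|^2)^2+|t|^2\big)^{\frac\lambda4-11}.\]
We prove more: this is the only \emph{local} extremizer. That fact turns a local remainder estimate into a global one with an explicit constant.

For $\lambda<12$ the kernel is not positive definite. One cannot reduce to $f=g$, and the spectral inequality used in \cite{CLZ2} is false. We keep the scheme of Hersch \cite{He} and Frank and Lieb \cite{FL}: normalize by a conformal map, then test the second variation. The ingredients, however, are different. Our test functions are obtained by differentiating the sub-Laplacian along the conformal group and applying the result to the extremizer. (Commutators of this kind are familiar from \cite{BOO}.) Our normalization minimizes the Fisher information. The second variation then becomes an integral of a differential expression, which does not involve $\lambda$. We find its sign from pointwise formulas of Li--Yau type \cite{LY}, which need only the pointwise positivity of the kernel.

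\section{Sharp HLS and Related Inequalities}
The octonionic Heisenberg group is $G=\Oc\times\im\Oc$ with product
\[(z,t)(z',t')=(z+z',\,t+t'+2\im z\overline{z'}),\]
Haar measure $du=dz\,dt$ and dilations $a\cdot(z,t)=(az,a^2t)$. For $u=(z,t)$ put
\[|u|=(|z|^4+|t|^2)^{1/4},\qquad \Lambda(u)=(1+|z|^2)^2+|t|^2 .\]
Throughout, $\lambda<Q=22$, $\lambda\neq0$, and
\[s=\frac{\lambda}{44},\qquad p=\frac1{1-s},\qquad q=\frac1s,\qquad \rho=p-1=\frac1{q-1}=\frac{s}{1-s}.\]
If $\lambda<0$, then $0<p<1$ and $q<0$, and $\|\cdot\|_p$, $\|\cdot\|_q$ are given by the usual formula.

\begin{thm}[Sharp HLS on the group]\label{t-group}
Let
\[C_\lambda=\Big(\frac{\pi^8}{8!}\Big)^{\lambda/22}\frac{7!\,\Gamma(11-\frac\lambda2)}{\Gamma(11-\frac\lambda4)\Gamma(8-\frac\lambda4)}.\]
If $0<\lambda<22$, then for all $f,g\in L^p(G)$
\[\Big|\iint_{G\times G}\frac{\overline{f(u)}g(v)}{|u^{-1}v|^\lambda}\,du\,dv\Big|\le C_\lambda\|f\|_p\|g\|_p .\]
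If $\lambda<0$, the reverse inequality holds for all nonnegative $f,g\in L^p(G)$. In both cases, nonzero $f,g$ give equality if and only if they are constant multiples of one and the same function
\[u\mapsto\Lambda\big(a\cdot(u_0^{-1}u)\big)^{\frac\lambda4-11},\qquad a>0,\quad u_0\in G.\]
\end{thm}

We shall work on the unit sphere $S\subset\Oc^2=\mathbb R^{16}$. Integrals over $S$ are taken with respect to the uniform \emph{probability} measure, and $\zeta_1,\dots,\zeta_{16}$ are the real coordinates of $\zeta\in S$. The Cayley transform
\[\cC(z,t)=(1+|z|^2-t)^{-1}\,(2z,\;1-|z|^2+t)\]
maps $G$ onto $S\setminus\{(0,-1)\}$, and its Jacobian is a constant multiple of $\Lambda^{-11}$. Define
\begin{equation}\label{dS}
d_S(\cC u,\cC v)=\Lambda(u)^{-1/4}\Lambda(v)^{-1/4}|u^{-1}v| ,
\end{equation}
extended by continuity. We use the following standard facts; see \cite{CDKR,ACD,J}.
\begin{itemize}
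\item[(S1)] The Hopf fibration $S\to\mathbb S^8$ is a Riemannian submersion with totally geodesic fibres. Its horizontal distribution $\cH$ has rank $8$ and is bracket generating, and $\cH_{(0,1)}=\Oc\times\{0\}$.
\item[(S2)] The group $Aut(S)=F_{4(-20)}$ acts on $S$. It contains the left translations and dilations of $G$, transported by $\cC$, and the subgroup $Spin(9)\subset SO(16)$, which is transitive on $S$. These subgroups give its Iwasawa and Cartan decompositions. Let $J_\tau$ be the Jacobian of $\tau\in Aut(S)$. Then $\tau$ preserves $\cH$, multiplies the round metric on $\cH$ by $J_\tau^{1/11}$, and satisfies
\[d_S(\tau\zeta,\tau\eta)=\big(J_\tau(\zeta)J_\tau(\eta)\big)^{1/44}d_S(\zeta,\eta).\]
\item[(S3)] $L^2(S)=\bigoplus_{j\ge k\ge0}W_{j,k}$ is a sum of pairwise inequivalent irreducible $Spin(9)$-modules. The constants form $W_{0,0}$ and the linear functions form $W_{1,0}$.
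\end{itemize}
We have $d_S^4((z_1,z_2),(0,1))=\frac14|1-z_2|^2$. By invariance, $d_S\le1$ and $d_S^4$ is smooth on $S\times S$. Two beta integrals give
\[\int_G\Lambda^{\frac\lambda4-11}du=2^{\frac\lambda2-14}\pi^8\frac{\Gamma(11-\frac\lambda2)}{\Gamma(11-\frac\lambda4)\Gamma(8-\frac\lambda4)}.\]
Since $d_S(\cC u,(0,-1))=\Lambda(u)^{-1/4}$, it follows that
\begin{equation}\label{clam}
c_\lambda:=\int_S d_S(\zeta,\eta)^{-\lambda}d\eta=2^{\lambda/2}\frac{7!\,\Gamma(11-\frac\lambda2)}{\Gamma(11-\frac\lambda4)\Gamma(8-\frac\lambda4)}.
\end{equation}
Let $T$ be the integral operator with kernel $K=c_\lambda^{-1}d_S^{-\lambda}$, so that $T1=1$. For $\lambda>0$ it maps $L^{r_1}$ to $L^{r_2}$ whenever $1<r_1<r_2<\infty$ and $\frac1{r_1}-\frac1{r_2}=1-\frac\lambda{22}$. This is the non-sharp HLS inequality \cite{FS}. Put $f_\tau=J_\tau^{1/p}\,f\circ\tau$. By (S2),
\begin{equation}\label{cov}
\|f_\tau\|_p=\|f\|_p,\qquad T(f_\tau)=J_\tau^{s}\,(Tf)\circ\tau,\qquad \ip{f_\tau}{Tg_\tau}=\ip f{Tg}.
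\end{equation}

\begin{thm}[Sharp HLS on the sphere]\label{t-sphere}
If $0<\lambda<22$, then $|\ip f{Tg}|\le\|f\|_p\|g\|_p$ for all $f,g\in L^p(S)$. If $\lambda<0$, then $\ip f{Tg}\ge\|f\|_p\|g\|_p$ for all nonnegative $f,g\in L^p(S)$. Nonzero $f,g$ give equality if and only if both are constant multiples of $J_\tau^{1/p}$ for one $\tau\in Aut(S)$.
\end{thm}

The two theorems are equivalent. Indeed, the substitution $\tilde f\circ\cC=\Lambda^{11/p}f$ and \eqref{dS} give $C_\lambda=c_\lambda(\int_G\Lambda^{-11})^{\lambda/22}$, and the Iwasawa decomposition matches the two families of extremizers.

Call a pair $(f,g)$ of nonzero nonnegative functions in $L^{\max(p,1)}(S)$ a \emph{local extremizer} if, among such pairs and in the norm of that space, it is a local maximum (for $\lambda>0$) or a local minimum (for $\lambda<0$) of $\ip f{Tg}/(\|f\|_p\|g\|_p)$.

\begin{thm}[Local extremizers]\label{t-local}
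Let $\lambda<22$, $\lambda\ne0$. If $(f,g)$ is a local extremizer, then $f$ and $g$ are positive multiples of $J_\tau^{1/p}$ for one $\tau\in Aut(S)$.
\end{thm}

\noindent\textbf{Remarks.}
\begin{itemize}
\item The range $12\le\lambda<22$ of Theorems \ref{t-group} and \ref{t-sphere} is the result of \cite{CLZ2}. Our proof of Theorems \ref{t-group}--\ref{t-local} is independent of that paper for $\lambda\le37/2$. For larger $\lambda$ we use its bilinear inequality.
\item For $0<\lambda<22$ the eigenvalue of $T$ on $W_{j,k}$ is, by \cite[Lemma 3.4]{CLZ2},
\begin{equation}\label{eig}
t_{j,k}=\prod_{i=0}^{j-1}\frac{\alpha+i}{11-\alpha+i}\ \prod_{i=0}^{k-1}\frac{\alpha-3+i}{8-\alpha+i},\qquad\alpha=\frac\lambda4 .
\end{equation}
Thus $t_{1,0}=\rho$, and $t_{1,1}<0$ when $\lambda<12$. In that range the proportionality of $f$ and $g$ comes out only at the end of the proof.
\item We do not classify unstable solutions of the Euler--Lagrange system. Nor do we treat groups of Heisenberg type that are not of Iwasawa type, since the proof uses (S2) and (S3).
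\end{itemize}

We next state two related inequalities. For $\lambda>12$, a remainder term with an unspecified constant is stated in \cite{LZ}. The following theorem covers the remaining exponents, with an explicit constant.

\begin{thm}[Remainder term]\label{t-stab}
Let $0<\lambda\le12$. Every real-valued $f\in L^p(S)$ satisfies
\[\|f\|_p^2-\|Tf\|_q^2\ \ge\ 10^{-19}\,\lambda\inf_{c\in\mathbb R,\ \tau\in Aut(S)}\|f-cJ_\tau^{1/p}\|_p^2 .\]
\end{thm}

The number $10^{-19}$ has not been optimized. The exponent $2$ and the order $\lambda$ are optimal, as one sees from $f=1+\varepsilon\varphi$ with $\varphi\in W_{2,0}$: the left side is at most $\rho\varepsilon^2\|\varphi\|_2^2+O(\varepsilon^3)$. Having the right order lets us pass to the limit $\lambda\to0$. This gives the octonionic counterpart of the logarithmic inequality of Branson, Fontana and Morpurgo \cite{BFM}.

\begin{thm}[Sharp Log-HLS]\label{t-log}
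Let $\mu,\nu$ be probability densities on $S$ with finite entropy. Then
\[\frac1{44}\int_S(\mu\log\mu+\nu\log\nu)+\iint_{S\times S}\mu(\zeta)\nu(\eta)\log d_S(\zeta,\eta)+\frac{\log2}2-\frac{121}{1440}\ \ge\ 10^{-19}\inf_\tau\|\mu-J_\tau\|_1^2 .\]
The left side vanishes if and only if $\mu=\nu=J_\tau$ for some $\tau\in Aut(S)$.
\end{thm}

\section{Proof of Sharp HLS}
Steps 1--5 prove Theorem \ref{t-local}. Step 6 shows that extremizers exist, which gives Theorem \ref{t-sphere}.

We write $\nabla\phi\in\cH\subset\mathbb R^{16}$ for the horizontal gradient, $\Delta=\dv\nabla$ for the sub-Laplacian, and $\Hess$ for the round Hessian. By (S1), $\Delta$ is the trace of $\Hess$ on $\cH$, and
\begin{equation}\label{calc}
\Delta\zeta_i=-8\zeta_i,\qquad\ip{\nabla\phi}{\nabla\zeta_i}=(\nabla\phi)_i,\qquad\ip{\nabla|\nabla\phi|^2}{\nabla\phi}=2\Hess\phi(\nabla\phi,\nabla\phi).
\end{equation}
For the last identity, let $c$ be the geodesic with $c'(0)=\nabla\phi$. It stays horizontal, so $|\nabla\phi(c)-c'|^2=|\nabla\phi(c)|^2-2(\phi\circ c)'+|c'|^2$. The derivative of the left side vanishes at $0$.

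The Jacobian of the dilation by $e^\varepsilon$, transported to $S$, is $e^{22\varepsilon}(\Lambda(u)/\Lambda(e^\varepsilon\cdot u))^{11}$. Its derivative at $\varepsilon=0$ is $22(1-|u|^4)/\Lambda(u)$, which is $22$ times the real part of the second component of $\cC u$. Conjugating by rotations, we get one-parameter groups $\tau^i_\varepsilon$ in $Aut(S)$ with
\begin{equation}\label{flow}
\partial_\varepsilon\big|_{\varepsilon=0}\log J_{\tau^i_\varepsilon}=22\,\zeta_i,\qquad 1\le i\le16 .
\end{equation}

Finally, call $f\ge0$ \emph{centred} if $\int\zeta f^p=0$. For each nonzero $f\ge0$ in $L^p$ there is $\tau$ such that $f_\tau$ is centred. It is unique up to right multiplication by $Spin(9)$, and its coset depends continuously on $f$. This is the barycentre construction of \cite[Appendix A]{BCG}: the coset minimizes a proper, strictly convex average of Busemann functions.

\step{1}{Variations and regularity}
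Let $(f,g)$ be a local extremizer with $\|f\|_p=\|g\|_p=1$, and put $\kappa=\ip f{Tg}>0$. For fixed $g$, H\"older's inequality (reversed if $\lambda<0$) shows that the unique optimal normalized $f$ is a multiple $f_0$ of $(Tg)^{q-1}$. If $f\ne f_0$, then Minkowski's inequality (reversed if $\lambda<0$) shows that moving from $f$ towards $f_0$ strictly improves the quotient. So $f=f_0$, and the same holds for $g$. With $\mu=f^p$ and $\nu=g^p$ this says
\begin{equation}\label{EL}
f=\mu^{1-s},\qquad g=\nu^{1-s},\qquad Tf=\kappa\nu^s,\qquad Tg=\kappa\mu^s .
\end{equation}
Let $\phi,\psi$ be bounded and real with $\int\phi\mu=\int\psi\nu=0$. Expanding the quotient at $(f(1+\varepsilon\phi),\,g(1\pm\varepsilon\psi))$ to second order gives, for either sign of $\lambda$,
\begin{equation}\label{sv}
|\ip{g\psi}{T(f\phi)}|\le\frac{\kappa|\rho|}2\Big(\int\phi^2\mu+\int\psi^2\nu\Big).
\end{equation}

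\begin{lem}\label{l-reg}
The functions $f,g$ are bounded above and bounded away from zero. If $\lambda<20$, they are smooth.
\end{lem}
\begin{proof}
If $\lambda<0$, then $Tf$ and $Tg$ are continuous and positive, and the bounds follow from \eqref{EL}.

If $\lambda>0$, the lower bound holds because $K\ge c_\lambda^{-1}$. For the upper bound we argue as in Brezis and Kato \cite{BK}. The function $U=\mu^s+\nu^s\in L^q$ satisfies $\kappa U\le T(U^{q-1})$. Hence
\[U\le T(aU)+\kappa^{-1}M^{q-1},\qquad a=\kappa^{-1}U^{q-2}\mathbf 1_{\{U>M\}}\in L^{22/(22-\lambda)} .\]
Fix $r\in[q,\infty)$. By H\"older's inequality and the non-sharp HLS inequality, the positive operator $\phi\mapsto T(a\phi)$ has norm at most $1/2$ on both $L^q$ and $L^r$ once $M$ is large. Iterating the last display gives $U\in L^r$. As $r$ is arbitrary and $K(\zeta,\cdot)\in L^{r_0}$ for some $r_0>1$, the inequality $\kappa U\le T(U^{q-1})$ shows that $U$ is bounded.

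Since $d_S^4$ is smooth and nonnegative, its full gradient is $O(d_S^2)$. So the full gradient of $K$ is $O(d_S^{-\lambda-2})$, and $T$ maps $L^\infty$ to $C^1$ when $\lambda<20$. Moreover $T$ commutes with the Killing fields of $Spin(9)$, which span every tangent space. Thus $T$ maps $C^j$ to $C^{j+1}$, and \eqref{EL} gives smoothness.
\end{proof}

In Steps 2--4 we assume $\lambda\le37/2$.

\step{2}{The test functions}
For a smooth positive density $\mu=e^h$, define the $\mathbb R^{16}$-valued functions
\begin{gather*}
\bA^\mu=(\Delta h-88)\,\zeta-10\,\nabla h,\qquad \bB^\mu=|\nabla h|^2\zeta+22\,\nabla h,\\
\Phi^\mu=\bA^\mu+(1-s)\bB^\mu,\qquad\Psi^\mu=\bA^\mu+s\bB^\mu .
\end{gather*}
By \eqref{calc}, $\int(\Delta h+|\nabla h|^2)\zeta\mu=-8\int\zeta\mu$ and $\int\mu\nabla h=8\int\zeta\mu$. Therefore
\begin{equation}\label{mean}
\int(\bA^\mu+\bB^\mu)\mu=0 .
\end{equation}

\begin{lem}\label{l-int}
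If \eqref{EL} holds, then $T(f\Phi^\mu)=\rho\kappa\,\nu^s\Psi^\nu$ and $T(g\Phi^\nu)=\rho\kappa\,\mu^s\Psi^\mu$.
\end{lem}
\begin{proof}
For $\tau\in Aut(S)$ and $J=J_\tau$, let $\Delta_\tau\phi=[\Delta(\phi\circ\tau^{-1})]\circ\tau$. By (S2),
\[\Delta_\tau\phi=J^{-1}\dv\big(J^{10/11}\nabla\phi\big)=J^{-1/11}\Big(\Delta\phi+\frac{10}{11}\ip{\nabla\log J}{\nabla\phi}\Big).\]
The operators $T$ and $\Delta$ are $Spin(9)$-invariant, so they commute by (S3). Conjugating this relation by means of \eqref{cov} gives
\begin{equation}\label{comm}
T\big[J^{1-s}\Delta_\tau(J^{s-1}f)\big]=J^{s}\Delta_\tau(J^{-s}Tf).
\end{equation}
Put
\[A^\mu_\tau=\Delta_\tau(h-\log J),\qquad B^\mu_\tau=J^{-1/11}|\nabla(h-\log J)|^2 .\]
By the chain rule, $\Delta_\tau\big[(\mu/J)^\theta\big]=\theta(A^\mu_\tau+\theta B^\mu_\tau)(\mu/J)^\theta$ for real $\theta$. Hence \eqref{comm} and \eqref{EL} yield
\[(1-s)\,T\big[f\,(A^\mu_\tau+(1-s)B^\mu_\tau)\big]=s\kappa\,\nu^s(A^\nu_\tau+sB^\nu_\tau).\]
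Take $\tau=\tau^i_\varepsilon$ and differentiate at $\varepsilon=0$. By \eqref{calc} and \eqref{flow},
\begin{equation}\label{der}
\begin{aligned}
\partial_\varepsilon A^\mu_\tau&=-2\zeta_i\Delta h+176\,\zeta_i+20(\nabla h)_i=-2\bA^\mu_i,\\
\partial_\varepsilon B^\mu_\tau&=-2\zeta_i|\nabla h|^2-44(\nabla h)_i=-2\bB^\mu_i .
\end{aligned}
\end{equation}
This proves the first identity. The second follows by symmetry.
\end{proof}

\step{3}{Normalization and second variation}
To use these functions in \eqref{sv}, we must make their means vanish.

\begin{lem}\label{l-zero}
After replacing $(f,g)$ by $(f_\tau,g_\tau)$ for a suitable $\tau$, the functions $\Phi^\mu,\Psi^\mu$ have mean zero with respect to $\mu$, and $\Phi^\nu,\Psi^\nu$ have mean zero with respect to $\nu$.
\end{lem}
\begin{proof}
Let $I(\mu)=\int|\nabla\log\mu|^2\mu$ be the Fisher information. By (S2), the push-forward $\tau_*\mu$ satisfies $I(\tau_*\mu)=\int B^\mu_\tau\mu$. Let $\ell$ be a linear function of norm one on $\mathbb R^{16}$. Then $|\nabla\ell|^2\le1-\ell^2$ on $S$, so every smooth positive probability density $m$ satisfies
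\[8\int\ell m=\int\ip{\nabla\ell}{\nabla\log m}\,m\le I(m)^{1/2}\Big(1-\int\ell^2m\Big)^{1/2}.\]
If $\tau_n\to\infty$ in $Aut(S)$, the Cartan decomposition shows that a subsequence of $\tau_{n*}\mu$ converges weakly to a point mass. Choosing $\ell$ equal to $1$ at that point, we see that $I(\tau_{n*}\mu)\to\infty$ along the subsequence. Thus $\tau\mapsto I(\tau_*\mu)$ attains its minimum. By \eqref{cov} we may transform both $f$ and $g$ so that the minimum is at the identity. Then \eqref{der} gives $\int\bB^\mu\mu=0$, and \eqref{mean} gives $\int\bA^\mu\mu=0$.

Now multiply the first identity of Lemma \ref{l-int} by $g$ and integrate. Using \eqref{EL} and \eqref{mean}, we get
\[0=\int\Phi^\mu\mu=\rho\int\Psi^\nu\nu=-s\int\bB^\nu\nu .\]
So $\int\bB^\nu\nu=0$, and $\int\bA^\nu\nu=0$ by \eqref{mean}.
\end{proof}

Apply \eqref{sv} with $\phi=\Phi^\mu_i$ and $\psi=\Psi^\nu_i$, and sum over $i$. By Lemma \ref{l-int} the left sides add up to $\kappa|\rho|\int|\Psi^\nu|^2\nu$. Hence
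\[\int|\Psi^\nu|^2\nu\le\int|\Phi^\mu|^2\mu,\qquad\text{and by symmetry}\qquad\int|\Psi^\mu|^2\mu\le\int|\Phi^\nu|^2\nu .\]
Since $\zeta\perp\nabla h$, we have pointwise
\[|\Phi^\mu|^2-|\Psi^\mu|^2=(1-2s)\ip{2\bA^\mu+\bB^\mu}{\bB^\mu}=(1-2s)\,|\nabla h|^2\big(2\Delta h+|\nabla h|^2-132\big).\]
Adding the two inequalities and dividing by $1-2s>0$, we obtain
\begin{equation}\label{key}
\cE(\mu)+\cE(\nu)\ge0,\qquad\text{where}\quad\cE(e^h)=\int|\nabla h|^2\big(2\Delta h+|\nabla h|^2-132\big)e^h .
\end{equation}

\step{4}{The opposite inequality}
The next lemma makes no use of extremality.

\begin{lem}\label{l-opp}
Let $\lambda\le37/2$, $\lambda\neq0$. Suppose that $\mu=e^h$ satisfies $\mu^s=Tg$ for some smooth $g>0$. Then
\[\cE(\mu)\le-\frac8{55}\int|\nabla h|^4\mu .\]
\end{lem}
\begin{proof}
Let $Y=Y(\zeta,\eta)=-2\nabla_\zeta\log d_S(\zeta,\eta)\in\cH_\zeta$. We claim that for every unit vector $\xi\in\cH_\zeta$,
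\begin{equation}\label{Kder}
\nabla_\zeta K=\frac\lambda2KY,\qquad\Hess_\zeta K(\xi,\xi)=\frac\lambda4K\big(1-3|Y|^2+(\lambda+4)\ip Y\xi^2\big).
\end{equation}
By invariance we may take $\zeta=(0,1)$ and regard $\xi$ as a unit octonion. The great circle in direction $\xi$ is $(\xi\sin\theta,\cos\theta)=\cC(r\xi,0)$, where $r=\tan\frac\theta2$. Let $\eta=\cC u$ with $u=(z,t)$, and put $X=|u|^{-4}(|z|^2+t)z$. Then $|X|^2=|z|^2|u|^{-4}$, and
\[|(r\xi,0)^{-1}u|^4=\big|\,|z|^2+t-2r\xi\bar z+r^2\big|^2=|u|^4\big(1-4r\ip X\xi+6r^2|X|^2+O(r^3)\big).\]
As $\Lambda(r\xi,0)=(1+r^2)^2$, formula \eqref{dS} shows that along the circle
\[\log d_S^4=\mathrm{const}-2\theta\ip X\xi+\frac{\theta^2}2\big(3|X|^2-4\ip X\xi^2-1\big)+O(\theta^3).\]
So $Y=X$, and \eqref{Kder} follows. We also see that $|Y|\le1/d_S$. Since $d_S^{-\lambda-2}$ is integrable, we may take two horizontal derivatives of $Tg$ under the integral sign. (To justify this, replace $d_S^4$ by $d_S^4+\varepsilon$ and let $\varepsilon\to0$.)

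Fix $\zeta$ and regard $Y$ as a random vector under the probability measure $K(\zeta,\eta)g(\eta)\,d\eta/Tg(\zeta)$. Let $\bar Y$ be its mean, and put $y=|\bar Y|^2$. Let $V$ be the mean of $|Y-\bar Y|^2$, and let $V_\xi$ be the variance of $\ip Y\xi$. Thus $0\le V_\xi\le V$. Since $h=\frac{44}\lambda\log Tg$, \eqref{Kder} gives
\begin{align*}
\nabla h&=22\,\bar Y,\\
\Hess h(\xi,\xi)&=11\big(1-3V-3y+(\lambda+4)V_\xi+4\ip{\bar Y}\xi^2\big),\\
\Delta h&=11\big(8-(20-\lambda)V-20y\big).
\end{align*}
Substituting in \eqref{key}, we find
\begin{equation}\label{E1}
\cE(\mu)=22^3\int y\,\big(2+2y-(20-\lambda)V\big)\mu .
\end{equation}
Now take $\xi=\bar Y/|\bar Y|$ wherever $y\ne0$. By \eqref{calc},
\begin{align*}
0=\int\dv\big(\mu|\nabla h|^2\nabla h\big)&=\int|\nabla h|^2\big(\Delta h+|\nabla h|^2+2\Hess h(\xi,\xi)\big)\mu\\
&=11\cdot22^2\int y\,\big(10+26y-(26-\lambda)V+2(\lambda+4)V_\xi\big)\mu .
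\end{align*}
We have
\[(26-\lambda)V-2(\lambda+4)V_\xi\le5(20-\lambda)V .\]
For $-4\le\lambda\le37/2$ this follows from $V_\xi\ge0$ and $26-\lambda\le100-5\lambda$. For $\lambda<-4$ it follows from $V_\xi\le V$ and $18-3\lambda\le100-5\lambda$. Consequently
\[\int y\,(20-\lambda)V\mu\ge\int y\Big(2+\frac{26}5y\Big)\mu .\]
With \eqref{E1} this gives $\cE(\mu)\le-\frac{16}5\,22^3\int y^2\mu$, which is the assertion.
\end{proof}

By \eqref{EL}, the lemma applies to both $\mu$ and $\nu$. Comparing with \eqref{key}, we get $\nabla\mu=\nabla\nu=0$. Since $\cH$ is bracket generating, $f=g=1$. Undoing the normalization proves Theorem \ref{t-local} for $\lambda\le37/2$.

\step{5}{The range $37/2<\lambda<22$}
Here we follow \cite{FL,CLZ2}. By \eqref{eig}, $T$ is positive definite. So by \eqref{EL},
\[0\le\ip{f-g}{T(f-g)}=-\kappa\int(f-g)(f^{p-1}-g^{p-1}),\]
which forces $f=g$. We may assume that $f$ is centred. Taking $\phi=\psi=\zeta_i$ in \eqref{sv} and summing, we get
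\[\sum_i\ip{\zeta_if}{T(\zeta_if)}\le\rho\ip f{Tf}.\]
Theorem 3.2 of \cite{CLZ2} states that for $12<\lambda<22$ the opposite inequality holds for every $f$, with equality only for constants. Hence $f=g=1$. This completes the proof of Theorem \ref{t-local}.

\step{6}{Existence of extremizers}
First let $\lambda>0$. On the set of nonzero real $f\in L^p$ put
\[F(f)=\frac{\|T|f|\,\|_q}{\|f\|_p},\qquad N=\sup F<\infty .\]
The following lemma is an instance of concentration compactness \cite{Lions}. We state it in a form that is needed again in Section 4.

\begin{lem}\label{l-ex}
Let $\Omega$ be an open set of nonzero real functions in $L^p$. Assume that $f\in\Omega$ if and only if $|f|\in\Omega$, and that $\Omega$ is invariant under positive multiples and under $f\mapsto f_\tau$. If $\kappa=\sup_\Omega F$ is larger than both $2^{1-2/p}N$ and $\sup_{\partial\Omega}F$, then $F(f)=\kappa$ for some nonnegative $f\in\Omega$.
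\end{lem}
\begin{proof}
Apply Ekeland's principle \cite{E} on the set of unit vectors of $\overline\Omega$. We obtain $f_n$ with $F(f_n)\to\kappa$ and $F(f)\le F(f_n)+\frac1n\|f-f_n\|_p$ for all $f$ in that set. Changes of sign and the maps $f\mapsto f_\tau$ are isometries preserving $F$ and $\Omega$. So we may assume that $f_n$ is nonnegative and centred. For large $n$ we have $f_n\in\Omega$. Since $\|Tf\|_q/\|f\|_p\le F(f)$, with equality at $f_n$, the derivative of this quotient at $f_n$ tends to zero. With $g_n=(Tf_n/F(f_n))^{q-1}$, this means
\[\|g_n\|_p=1,\qquad Tf_n=F(f_n)\,g_n^{p-1},\qquad\|Tg_n-\kappa f_n^{p-1}\|_q\to0 .\]

Pass to a subsequence with $f_n\rightharpoonup f$ and $g_n\rightharpoonup g$ in $L^p$. Since $T$ is compact on $L^p$, we may assume that $Tf_n$ and $Tg_n$ converge almost everywhere. Then so do $f_n$ and $g_n$, and $Tf=\kappa g^{p-1}$, $Tg=\kappa f^{p-1}$. By the Brezis--Lieb lemma \cite{BL}, along a further subsequence there are measures $\mu',\nu'\ge0$ such that, weakly as measures,
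\[f_n^p\to f^p+\mu',\qquad g_n^p\to g^p+\nu',\qquad|f_n-f|^p\to\mu',\qquad|T(f_n-f)|^q\to\kappa^q\nu' .\]
For continuous $\chi$, the commutator $[\chi,T]:L^p\to L^q$ is compact. Indeed, for each $\varepsilon>0$ its kernel is a continuous kernel plus one bounded by $\varepsilon K$. This has two consequences. First, passing to the limit in
\[\ip{\chi g_n}{Tf_n}-\ip{\chi f_n}{Tg_n}=\ip{g_n}{[\chi,T]f_n}\]
gives $\mu'=\nu'$. Second, $\|\chi T(f_n-f)\|_q\le N\|\chi(f_n-f)\|_p+o(1)$. Hence $\kappa\,\mu'(E)^{1/q}\le N\mu'(E)^{1/p}$ for every Borel set $E$. As $\frac1p-\frac1q=\frac2p-1$, the hypothesis on $\kappa$ shows that $\mu'(E)$ is either $0$ or greater than $1/2$.

The number $m=\int f^p=\int g^p$ also satisfies $\kappa m^{1/q}\le Nm^{1/p}$. So it too is either $0$ or greater than $1/2$, and $m+\mu'(S)=1$. If $\mu'\ne0$, then $m=0$ and $\mu'$ takes only the values $0$ and $1$. It is then a point mass, which is impossible because the $f_n$ are centred. Thus $f_n\to f$ in $L^p$, and $F(f)=\kappa$. Since $\kappa>\sup_{\partial\Omega}F$, we have $f\in\Omega$.
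\end{proof}

For $f$ as in the lemma, $(f,(Tf)^{q-1})$ is a local extremizer, by H\"older's inequality. Take for $\Omega$ the set of all nonzero functions. Then Theorem \ref{t-local} gives $N=F(1)=1$. If complex $f,g$ give equality in Theorem \ref{t-sphere}, then so do $|f|,|g|$, and Theorem \ref{t-local} applies to them. The phases of $f$ and $g$ are constant because $K>0$. This proves Theorem \ref{t-sphere} for $\lambda>0$.

Now let $\lambda<0$. For any nonzero $g\ge0$, the function $Tg$ is bounded away from zero. So $\ip f{Tg}$ is finite only if $f,g\in L^1$. By the reversed H\"older inequality, the infimum $N$ of $\ip f{Tg}/(\|f\|_p\|g\|_p)$ equals the infimum of $\|Tf\|_q/\|f\|_p$ over nonzero $f\ge0$ in $L^1$. Let $f_n$ be a minimizing sequence for the latter.

The function $\tau\mapsto\int(f_n)_{\tau}=\int f_nJ_{\tau^{-1}}^{s}$ is proper, by the Cartan decomposition and Fatou's lemma, because $s<0$. Moving its minimum to the identity and using \eqref{flow}, we may assume $\int\zeta f_n=0$ and $\int f_n=1$. A subsequence converges weakly to a probability measure $\omega$, which is not a point mass. Since $K$ is continuous and positive off the diagonal, $Tf_n\to T\omega>0$ uniformly. So $g_n=(Tf_n)^{q-1}$ converges uniformly to a continuous $g>0$. Moreover
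\[\frac{\|Tg_n\|_q}{\|g_n\|_p}\le\frac{\ip{f_n}{Tg_n}}{\|f_n\|_p\|g_n\|_p}=\frac{\|Tf_n\|_q}{\|f_n\|_p}\longrightarrow N .\]
Hence $((Tg)^{q-1},g)$ is a minimizing pair. Theorem \ref{t-local} gives $N=1$ and identifies all minimizers. Theorems \ref{t-sphere} and \ref{t-group} are proved.\qed

\section{Proof of the Remainder Term and Log-HLS}
In this section $0<\lambda\le12$. Thus $q\ge11/3$, $1/p\ge8/11$ and $\rho\ge1/q=\lambda/44$. Put
\[\cD(f)=\|f\|_p^2-\|Tf\|_q^2,\qquad\delta_0=10^{-15}.\]
We first prove a local estimate, splitting the perturbation by size as in \cite{LZ,DEFFL}. In \cite{DEFFL,CLTW} local estimates are made global by means of a flow. Here Theorem \ref{t-local} takes the place of the flow.

\step{1}{A local estimate}
\begin{lem}\label{l-loc}
Let $f=1+r\ge0$ be centred, with $\int r=0$. If $\delta:=\frac4{p\rho}(\|f\|_p^p-1)\le\delta_0$, then $\|r\|_p^2\le4\delta$ and $\cD(f)\ge\rho\delta/5$.
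\end{lem}
\begin{proof}
Let $b(x)=(1+x)^p-1-px$, so that $b\ge0$ and $\int b(r)=p\rho\delta/4$. On $(-1,1]$ we have $b''\ge p\rho/2$. For $x>0$ the function $b(x)/x^p$ is nondecreasing, since $xb'-pb=p\,(1+\rho x-(1+x)^\rho)\ge0$. Therefore $b(x)\ge\frac{p\rho}4\min(x^2,|x|^p)$ for $x\ge-1$. With $r_1=r\mathbf 1_{\{r\le1\}}$ and $r_2=r-r_1$, we get
\[\|r_1\|_2^2+\|r_2\|_p^p\le\delta,\qquad\|r\|_p\le2\delta^{1/2}.\]
Since $f$ is centred, $|\int\zeta r|=p^{-1}|\int\zeta\,b(r)|\le\rho\delta/4$. So the component of $r$ in $W_{1,0}$ has $L^2$ norm at most $\rho\delta$.

Next, for $3\le j\le q$ there is a constant $\beta$ such that
\begin{equation}\label{mom}
\Big\|T\phi-\beta\int\phi\Big\|_j\le\frac{15j}q\,\|\phi\|_p\qquad\text{for all }\phi\in L^p.
\end{equation}
If $j>12/\lambda$, then $15j/q>1$, and \eqref{mom} with $\beta=0$ follows from Theorem \ref{t-sphere}. If $j\le12/\lambda$, take $\beta=c_\lambda^{-1}\le1$. By convexity,
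\[0\le K-\beta\le d_S^{-\lambda}-1\le\frac{\lambda j}{12}\,d_S^{-12/j}.\]
By \eqref{clam}, $c_{12}=64$. Hence $\|K(\cdot,\eta)-\beta\|_j\le\frac{\lambda j}{12}64^{1/3}\le15j/q$, and Minkowski's inequality gives \eqref{mom}.

All factors in \eqref{eig} have modulus less than one. Also $\frac{\alpha+1}{12-\alpha}\le\frac49$ and $\frac{3-\alpha}{8-\alpha}\le\frac38$. Thus $|t_{j,k}|\le\frac49\rho$ unless $(j,k)$ is $(0,0)$ or $(1,0)$. Let $w=Tr$, which has mean zero, and let $P$ be the orthogonal projection onto $(W_{0,0}\oplus W_{1,0})^\perp$. Applying \eqref{mom} with $j=3$ to $r_2$, we obtain
\[\|w\|_2\le\|PTr_1\|_2+\|PTr_2\|_2+\rho^2\delta\le\tfrac49\rho\delta^{1/2}+45\rho\,\delta^{8/11}+\rho^2\delta\le\tfrac12\rho\delta^{1/2}.\]

For $x\ge-1$ we have
\[(1+x)^q\le1+qx+\binom q2x^2+\sum_{3\le j\le q}\binom qj|x|^j+|x|^q .\]
For $x\le0$ this is Taylor's formula. For $x\ge0$ it follows by integrating $\lfloor q\rfloor$ times the inequality $(1+x)^\theta\le1+x^\theta$, where $\theta=q-\lfloor q\rfloor$. By \eqref{mom} and $\binom qj\le(eq/j)^j$, we have $\binom qj\|w\|_j^j\le(82\delta^{1/2})^j$. Also $\|w\|_q^q\le\|r\|_p^q\le8\delta^{3/2}$. Hence
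\[\|Tf\|_q^q\le1+\binom q2\|w\|_2^2+6\cdot10^5\,\delta^{3/2}\le1+\binom q2\frac{\rho^2\delta}4+\frac\delta{50}.\]
By concavity of $x\mapsto x^{2/q}$, and since $(q-1)\rho=1$,
\[\|Tf\|_q^2\le1+\frac{\rho\delta}4+\frac{\rho\delta}{25}.\]
On the other hand, $\|f\|_p^2=(1+p\rho\delta/4)^{2/p}\ge1+\rho\delta/2$. Subtracting proves the lemma.
\end{proof}

\step{2}{From local to global}
For nonzero real $f\in L^p$, let $f^*$ be a centred transform $|f|_\tau$, multiplied by a constant so that $\int f^*=1$. Put $\delta(f)=\frac4{p\rho}(\|f^*\|_p^p-1)$. By the properties of the barycentre, $\delta$ is well defined, continuous and conformally invariant. It vanishes on the functions $cJ_\tau^{1/p}$.

Let $\Omega=\{\delta>\delta_0\}$. On $\partial\Omega$ we have $\delta=\delta_0$, so Lemma \ref{l-loc} gives
\begin{equation}\label{gap}
F(f)^2\le1-\rho\delta_0/6 .
\end{equation}
We claim that \eqref{gap} holds on $\Omega$ as well. Otherwise $\sup_\Omega F$ exceeds $\sup_{\partial\Omega}F$, and it also exceeds $2^{-5/11}\ge2^{1-2/p}$. Lemma \ref{l-ex} then gives a local extremizer $(f,(Tf)^{q-1})$ with $f\in\Omega$. By Theorem \ref{t-local}, $\delta(f)=0$, a contradiction.

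Let $f\ge0$ be centred. If $\delta(f)\le\delta_0$, we apply Lemma \ref{l-loc}. Otherwise we use \eqref{gap} and $\|f-\int f\|_p\le2\|f\|_p$. In both cases
\begin{equation}\label{cent}
\cD(f)\ge\frac{\rho\delta_0}{24}\Big\|f-\int f\Big\|_p^2\ge5\cdot10^{-19}\lambda\,\Big\|f-\int f\Big\|_p^2 .
\end{equation}
By conformal invariance, this proves Theorem \ref{t-stab} for $f\ge0$, with the constant $5\cdot10^{-19}$.

For real $f=f_+-f_-$ we may assume $\|f_-\|_p\le\|f_+\|_p$. From $|Tf|\le\max(Tf_+,Tf_-)$ and $q\ge2$ we get $\|Tf\|_q^2\le\|f_+\|_p^2+\|f_-\|_p^2$. Since $a\mapsto(a^p+\|f_-\|_p^p)^{2/p}-a^2$ is nondecreasing, it follows that
\[\cD(f)\ge(2^{2/p}-2)\|f_-\|_p^2\ge\tfrac12\|f_-\|_p^2 .\]
Also $\cD(f)\ge\cD(|f|)$. Writing $\dist$ for the $L^p$ distance to the set of functions $cJ_\tau^{1/p}$, we conclude that
\[\dist(f)^2\le2\dist(|f|)^2+8\|f_-\|_p^2\le\Big(\frac{4\cdot10^{18}}\lambda+16\Big)\cD(f)\le\frac{10^{19}}\lambda\,\cD(f).\]
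Theorem \ref{t-stab} is proved.\qed

\step{3}{The limit $\lambda\to0$}
By (S2), both sides of the inequality in Theorem \ref{t-log} are conformally invariant. So we may assume $\int\zeta\mu=0$. Then $f=\mu^{1-s}$ is centred for every $\lambda$. Put $g=\nu^{1-s}$. Jensen's inequality for the probability measure $\mu\otimes\nu$, followed by H\"older's inequality and \eqref{cent}, gives
\begin{align*}
-\lambda\iint\mu\nu\log d_S-\frac\lambda{44}\int(\mu\log\mu+\nu\log\nu)&\le\log\big(c_\lambda\ip g{Tf}\big)\\
&\le\log c_\lambda-2\cdot10^{-19}\lambda\,\Big\|f-\int f\Big\|_1^2 .
\end{align*}
Divide by $\lambda$ and let $\lambda\to0$. Then $f\to\mu$ in $L^1$, and by \eqref{clam}
\[\frac{\log c_\lambda}\lambda\longrightarrow-\int_S\log d_S(\zeta,\eta)\,d\eta=\frac{\log2}2-\frac14\Big(\frac18+\frac19+\frac1{10}\Big)=\frac{\log2}2-\frac{121}{1440}.\]
So the left side in Theorem \ref{t-log} is at least $2\cdot10^{-19}\|\mu-1\|_1^2$. If it vanishes, then $\mu=1$. For $\mu=1$ it equals $\frac1{44}\int\nu\log\nu$, which vanishes exactly when $\nu=1$. Undoing the normalization completes the proof.\qed

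\end{document}
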